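\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\II{{\rm II}}
\def\Ric{{\rm Ric}}
\def\area{{\rm area}}
\def\dv{{\rm div}}
\def\ed{{\rm d}}
\def\R{\mathbf{R}}
\def\B{\mathbf{B}}
\def\S{\mathbf{S}}
\def\Acal{\mathcal{A}}

\title{Rigidity of 3D spherical caps via a single $\mu$-bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu, Liu and Shi on the scalar and mean curvature rigidity of geodesic balls in $3$-dimensional space forms. It uses one $\mu$-bubble, together with an explicit perturbation of a function and a closed $2$-form. No limit of surfaces, foliation or index theory is needed. Their two generalizations of the theorem follow in the same way.
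\end{abstract}

\maketitle

\section{Introduction}

Many sharp results about scalar curvature say that a standard metric cannot be improved. Min-Oo conjectured a statement of this kind for the round hemisphere, with the boundary geometry held fixed, but Brendle, Marques and Neves \cite{BMN} disproved it. The situation changes if distances are not allowed to shrink, as the following result of \cite{Llarull} shows.

\begin{theorem}[Llarull]\label{thm:llarull}
The round metric $\hat g$ is the only metric $g$ on $\S^n$ $(n\ge3)$ with $g\ge\hat g$ and $R_g\ge n(n-1)$.
\end{theorem}

The subject of this article is a counterpart with boundary. It was proposed by Gromov, and it is the main theorem of Hu, Liu and Shi \cite[Theorem 1.5]{HLS}.

\begin{theorem}[Hu--Liu--Shi]\label{thm:main}
Let $(\B,\hat g)$ be a closed geodesic ball with smooth nonempty boundary in the simply connected $3$-dimensional space form of curvature $\kappa\in\R$. If a smooth metric $g$ on $\B$ satisfies\footnote{The mean curvature $H$ of a boundary is the divergence of the outward unit normal, so the unit ball of $\R^3$ has $H=2$.}
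\[
 g\ge\hat g,\quad R_g\ge6\kappa\ \text{ on }\B
 \qquad\text{and}\qquad H_g\ge H_{\hat g}\ \text{ on }\partial\B,
\]
then $g=\hat g$.
\end{theorem}

Caps larger than a hemisphere are included. We give a new proof of Theorem~\ref{thm:main}. It also yields the two generalizations stated in \cite{HLS}, a weighted version and a version for the doubly punctured sphere (Theorems~\ref{thm:weighted} and~\ref{thm:punctured} below). The latter contains the case $n=3$ of Theorem~\ref{thm:llarull}.

Earlier proofs are either variational or spinorial.\footnote{For the doubly punctured sphere, see also \cite{HKKZ}, which uses spacetime harmonic functions, and \cite{BBHW}, which uses spinors.} The proof in \cite{HLS} rests on Gromov's $\mu$-bubbles \cite[Section 5]{Gromov}. It constructs a sequence of bubbles, keeps them away from the center of the ball, and extracts a limit by curvature estimates. It then foliates a neighborhood of the limit and extends the foliation across the ball. For later variational work, see \cite{ChaiWang,ChaiWan}. With Dirac operators, Wang and Xie \cite{WX1} proved the theorem in all dimensions and for maps of nonzero degree. The shortest earlier route that we know is their subsequent theorem on convex conformal factors \cite{WX2}, which applies once $\hat g$ is written as $(|x|^2+\kappa/4)^{-2}|\ed x|^2$. It uses the index theorem for a Dirac operator with a potential and a boundary condition, and an analysis of equality in the Lichnerowicz formula. Those results are more general than the one proved here.

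Our argument never has to examine a surface on which equality holds. For a function $\mu$ and a $2$-form $\omega$, put
\begin{equation}\label{eq:Q}
 Q_g(\mu,\omega):=R_g+\frac32\mu^2-2|\ed\mu|_g-2|\omega|_g .
\end{equation}
Suppose that, on a spherical shell, $\mu$ satisfies the usual barrier condition and $\omega$ is closed with flux $4\pi$. One $\mu$-bubble then shows that $Q_g(\mu,\omega)$ cannot be positive everywhere. For the pair $(\mu,\omega)$ that comes from the model, $Q_g$ is nonnegative, and it is positive wherever $g\ne\hat g$. The main point is that positivity on an arbitrarily small open set can be spread over the whole ball, with enough left over to create the barriers. Changing $\omega$ by an exact form moves the surplus along the concentric spheres, and changing $\mu$ moves it from one sphere to the next. The metric is left alone.

Several ingredients are borrowed. The stability argument of Section~\ref{sec:bubble} is Gromov's \cite[Section 5]{Gromov}, and we use it as in \cite{HLS}, except that a closed form replaces the pulled-back area form. Pairing a stable surface with a flux is familiar from area--charge inequalities \cite{Gibbons}. Radial perturbations of $\mu$ appear in \cite{Zhu,HLS}; in particular, the factor $\varphi^{-3}$ in \eqref{eq:pert} is used in the proof of \cite[Lemma 3.10]{HLS}. Reducing rigidity to a strict inequality is an old strategy, carried out for Llarull's theorem by geometric flows in \cite{CWXZ}. Our contribution is the joint perturbation of $\mu$ and $\omega$ in Lemma~\ref{lem:pert}, which we have not found elsewhere.

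\section{$\mu$-bubbles and closed $2$-forms}\label{sec:bubble}

In this section $g$ is any smooth metric on $M=[t_1,t_2]\times\S^2$, and $S_t=\{t\}\times\S^2$. Let $X=\nabla t/|\nabla t|_g$, so that $\dv_gX$ is the mean curvature of $S_t$ in the direction of increasing $t$. The area form of the unit sphere $\S^2$, and its pull-back to $M$, are denoted by $\sigma$. Norms of $2$-forms are normalized so that $|\theta^1\wedge\theta^2|=1$ for orthonormal $\theta^1,\theta^2$.

\subsection{Existence}
We say that $\mu\in C^\infty(M)$ satisfies the \emph{barrier condition} if
\begin{equation}\label{eq:barrier}
 \mu>\dv_gX\ \text{ on }S_{t_1},\qquad \mu<\dv_gX\ \text{ on }S_{t_2}.
\end{equation}
Consider the sets $\Omega\subset M$ of finite perimeter that contain a neighborhood of $S_{t_1}$ and miss a neighborhood of $S_{t_2}$. Writing $\partial\Omega$ for the boundary in the interior of $M$, define
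\[
 \Acal(\Omega)=\area_g(\partial\Omega)-\int_\Omega\mu .
\]
A minimizer of $\Acal$ is called a \emph{$\mu$-bubble}. The following fact is standard (see \cite[Section 5]{Gromov}, \cite[Proposition 2.1]{Zhu} and \cite{Rade}); we recall why it holds.

\begin{lemma}\label{lem:exist}
Under \eqref{eq:barrier}, there is a $\mu$-bubble whose boundary is a smooth closed embedded surface in the interior of $M$.
\end{lemma}

\begin{proof}
Choose disjoint collars $C_1=\{t<s_1\}$ and $C_2=\{t>s_2\}$ on which the respective inequalities in \eqref{eq:barrier} persist. Apply the divergence theorem to the unit field $X$ on $C_1\setminus\Omega$ and on $C_2\cap\Omega$. This shows that replacing $\Omega$ by $(\Omega\cup C_1)\setminus C_2$ does not increase $\Acal$. Hence there is a minimizing sequence of sets containing $C_1$ and missing $C_2$. Compactness and lower semicontinuity in $BV$ give a minimizer. Its boundary is smooth and embedded by interior regularity in dimension three \cite[Theorem 2.2]{ZZ}.
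\end{proof}

\subsection{Stability and flux}

\begin{prop}\label{prop:obstruction}
Suppose that $\mu$ satisfies \eqref{eq:barrier} and that $\omega-\sigma$ is exact. Then $Q_g(\mu,\omega)\le0$ at some point of $M$.
\end{prop}

\begin{proof}
Let $\Omega$ be given by Lemma~\ref{lem:exist}. Since $\partial\Omega$ is homologous to $S_{t_1}$, it has a connected component $\Sigma$ that projects to $\S^2$ with nonzero degree. By Stokes' theorem,
\begin{equation}\label{eq:flux}
 \int_\Sigma|\omega|_g\ \ge\ \Big|\int_\Sigma\omega\Big|=\Big|\int_\Sigma\sigma\Big|\ \ge\ 4\pi .
\end{equation}
Let $\nu$, $\II$, $H$ and $K$ be the outward unit normal, second fundamental form, mean curvature and Gauss curvature of $\Sigma$. The first variation of $\Acal$ gives $H=\mu$. The second variation, with $\Sigma$ moving at unit normal speed, gives
\[
 \int_\Sigma\big(\Ric(\nu,\nu)+|\II|^2+\nu(\mu)\big)\le0 .
\]
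By the Gauss equation and $|\II|^2\ge H^2/2$,
\[
 2\Ric(\nu,\nu)+2|\II|^2=R_g-2K+H^2+|\II|^2\ge R_g-2K+\tfrac32\mu^2 .
\]
The Gauss--Bonnet formula therefore yields
\[
 \int_\Sigma\Big(R_g+\frac32\mu^2-2|\ed\mu|_g\Big)\le2\int_\Sigma K\le8\pi .
\]
Together with \eqref{eq:flux}, this gives $\int_\Sigma Q_g(\mu,\omega)\le0$.
\end{proof}

\section{Rigidity of 3D geodesic balls}\label{sec:rigid}

Let $T$ be the radius of $\B$, and let $t$ be the $\hat g$-distance from its center. On the punctured ball $(0,T]\times\S^2$ we have
\[
 \hat g=\ed t^2+\varphi(t)^2g_{\S^2},\qquad\text{where }\ \varphi''+\kappa\varphi=0,\quad\varphi(0)=0,\quad\varphi'(0)=1 .
\]
The function $\varphi$ is positive and bounded on $(0,T]$, and $(\varphi')^2+\kappa\varphi^2=1$. Thus the mean curvature $\hat H=2\varphi'/\varphi$ of $S_t$ with respect to $\hat g$ satisfies
\begin{equation}\label{eq:Hhat}
 \hat H'=-\frac2{\varphi^2},\qquad 6\kappa+\frac32\hat H^2=\frac6{\varphi^2}.
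\end{equation}
If $\eta=\eta(t)$ and $(\hat H+\eta)'\le0$, then $|\ed(\hat H+\eta)|_{\hat g}=-\hat H'-\eta'$, and \eqref{eq:Hhat} gives
\begin{equation}\label{eq:model}
 Q_{\hat g}(\hat H+\eta,\omega)=\frac2{\varphi^2}-2|\omega|_{\hat g}+\frac{2(\varphi^3\eta)'}{\varphi^3}+\frac32\eta^2 .
\end{equation}
Since $|\sigma|_{\hat g}=\varphi^{-2}$, we have in particular $Q_{\hat g}(\hat H,\sigma)=0$.

The proof of Theorem~\ref{thm:main} needs two lemmas. The first is pointwise linear algebra, and the second concerns only the model.

\subsection{Comparison with the model}

\begin{lemma}\label{lem:compare}
At a point of the punctured ball where $g\ge\hat g$ and $R_g\ge6\kappa$, we have $Q_g(\mu,\omega)\ge Q_{\hat g}(\mu,\omega)$ for all $\mu$ and $\omega$. If moreover $g\neq\hat g$ at that point, then $Q_g(\hat H,\sigma)>0$ there.
\end{lemma}

\begin{proof}
Diagonalizing $g$ with respect to $\hat g$ shows that $|\cdot|_g\le|\cdot|_{\hat g}$ on forms. This proves the first assertion.

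Suppose that $Q_g(\hat H,\sigma)=0$ at the point. Then $|\ed\hat H|_g=|\ed\hat H|_{\hat g}$ and $|\sigma|_g=|\sigma|_{\hat g}$. Choose a $\hat g$-orthonormal coframe $\ed t,\theta^1,\theta^2$ with $\theta^1\wedge\theta^2=\varphi^2\sigma$. Since $\hat H'\ne0$, we get
\[
 |\ed t|_g=1,\qquad 1=|\theta^1\wedge\theta^2|_g\le|\theta^1|_g\,|\theta^2|_g\le1 .
\]
So the nonnegative quadratic form $|\cdot|_{\hat g}^2-|\cdot|_g^2$ on covectors vanishes on each element of a basis. It is therefore zero, and $g=\hat g$ at the point.
\end{proof}

\subsection{A choice of $\mu_\epsilon$ and $\omega_\epsilon$}

Fix a box $W=[a,b]\times D$, where $0<a<b<T$ and $D\subset\S^2$ is a closed disk. We choose two auxiliary objects.

The first is a $1$-form $\alpha$ on $\S^2$ with $\ed\alpha=-\sigma$ outside $D$. To obtain it, remove the center of $D$ from $\S^2$, take a primitive of $-\sigma$ on what remains, and cut it off near the removed point. We pull $\alpha$ back to the punctured ball.

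The second is a function $\xi\in C_c^\infty((a,b))$ with $\int_a^b\varphi\xi\,\ed t>T$. Put
\[
 \zeta(t)=\int_0^t\big(1-\varphi(s)\xi(s)\big)\,\ed s ,
\]
so that $\zeta(t)=t$ for $t\le a$, while $\zeta(T)<0$. For $\epsilon>0$ define
\begin{equation}\label{eq:pert}
 \mu_\epsilon=\hat H+\epsilon\,\frac{\zeta}{\varphi^3},\qquad
 \omega_\epsilon=\sigma+\epsilon\,\ed(\xi\alpha).
\end{equation}

\begin{lemma}\label{lem:pert}
For all sufficiently small $\epsilon>0$, we have $Q_{\hat g}(\mu_\epsilon,\omega_\epsilon)>0$ at every point of the punctured ball outside $W$.
\end{lemma}

\begin{proof}
Near $t=0$ we have $(\zeta/\varphi^3)'=(\varphi-3t\varphi')/\varphi^4<0$, so $(\zeta/\varphi^3)'$ is bounded above on $(0,T]$. Since $\hat H'\le-2/\max\varphi^2$, it follows that $\mu_\epsilon'<0$ for small $\epsilon$. Now \eqref{eq:model} applies. Discarding its last term and using $\zeta'=1-\varphi\xi$, we get
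\begin{equation}\label{eq:gain}
 Q_{\hat g}(\mu_\epsilon,\omega_\epsilon)\ge\frac{2\epsilon}{\varphi^3}+2\Big(\frac{1-\epsilon\xi}{\varphi^2}-|\omega_\epsilon|_{\hat g}\Big).
\end{equation}
At each point outside $W$, either $\xi=0$ or $\ed\alpha=-\sigma$. Hence
\[
 \omega_\epsilon=(1-\epsilon\xi)\,\sigma+\epsilon\xi'\,\ed t\wedge\alpha
\]
there, and the two summands are $\hat g$-orthogonal. Take $\epsilon$ so small that $\epsilon\xi\le1/2$, and use $\sqrt{p^2+q^2}\le p+q^2/(2p)$ for $p>0$. This gives
\[
 |\omega_\epsilon|_{\hat g}
 =\bigg(\frac{(1-\epsilon\xi)^2}{\varphi^4}+\frac{\epsilon^2(\xi')^2|\alpha|_{\S^2}^2}{\varphi^2}\bigg)^{1/2}
 \le\frac{1-\epsilon\xi}{\varphi^2}+C\epsilon^2 ,
\]
where $C=\max\,(\xi')^2|\alpha|^2_{\S^2}$. By \eqref{eq:gain}, $Q_{\hat g}(\mu_\epsilon,\omega_\epsilon)\ge2\epsilon(\varphi^{-3}-C\epsilon)$ outside $W$. As $\varphi$ is bounded, this is positive for small $\epsilon$.
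\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $g\ne\hat g$. By continuity, the two metrics differ at every point of some box $W=[a,b]\times D$ with $0<a<b<T$. By Lemma~\ref{lem:compare}, $Q_g(\hat H,\sigma)>0$ on $W$. Since $W$ is compact, $Q_g(\mu_\epsilon,\omega_\epsilon)>0$ on $W$ for small $\epsilon$. Outside $W$ the same inequality follows from Lemmas~\ref{lem:compare} and~\ref{lem:pert}. We may thus fix $\epsilon>0$ such that
\begin{equation}\label{eq:strict}
 Q_g(\mu_\epsilon,\omega_\epsilon)>0\quad\text{on the whole punctured ball.}
\end{equation}

It remains to check the barrier condition. Since $\zeta(T)<0$, we have $\mu_\epsilon<\hat H(T)\le H_g$ on $S_T$. In normal coordinates for $\hat g$ at the center, $t=|x|$ and $g$ is smooth. Hence $\dv_g(\nabla t/|\nabla t|_g)=O(1/t)$ as $t\to0$, whereas $t^2\mu_\epsilon(t)\to\epsilon$. So $\mu_\epsilon$ satisfies \eqref{eq:barrier} on $[\delta,T]\times\S^2$ for small $\delta>0$. As $\omega_\epsilon-\sigma$ is exact, \eqref{eq:strict} contradicts Proposition~\ref{prop:obstruction}. \qed

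\section{Generalizations}\label{sec:gen}

The two remaining results of \cite{HLS} need only small changes. We begin with \cite[Theorem 5.3]{HLS}.

\begin{theorem}\label{thm:weighted}
Let $(\B,\hat g)$ be as in Theorem~\ref{thm:main}, and let $h\ge1$ be a smooth function on $\B$. If
\[
 g\ge h^4\hat g,\quad R_g\ge h^{-2}R_{\hat g}\ \text{ on }\B
 \qquad\text{and}\qquad H_g\ge H_{\hat g}\ \text{ on }\partial\B,
\]
then $g=\hat g$ and $h\equiv1$.
\end{theorem}

\begin{proof}
Now $|\ed\mu|_g\le h^{-2}|\ed\mu|_{\hat g}$ and $|\omega|_g\le h^{-4}|\omega|_{\hat g}$, so
\begin{equation}\label{eq:weighted}
 Q_g(\mu,\omega)\ge h^{-2}Q_{\hat g}(\mu,\omega)+2(h^{-2}-h^{-4})|\omega|_{\hat g}.
\end{equation}
Thus $Q_g(\mu,\omega)>0$ wherever $Q_{\hat g}(\mu,\omega)>0$. Also, $Q_g(\hat H,\sigma)>0$ wherever $g\ne\hat g$: use \eqref{eq:weighted} at points with $h>1$, and Lemma~\ref{lem:compare} at points with $h=1$. These are the only consequences of Lemma~\ref{lem:compare} used in the proof of Theorem~\ref{thm:main}. Hence $g=\hat g$, and then $g\ge h^4\hat g$ forces $h\equiv1$.
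\end{proof}

The last result is \cite[Theorem 1.6]{HLS}; the case $h\equiv1$ goes back to Gromov \cite[Sections 5.5 and 5.7]{Gromov}. Nothing is assumed about $g$ at the punctures, so we obtain barriers by making $\mu$ blow up before it reaches them.

\begin{theorem}\label{thm:punctured}
Let $\hat g=\ed t^2+(\sin t)^2g_{\S^2}$ on $(0,\pi)\times\S^2$, and let $h\ge1$ be a smooth function. If a smooth metric $g$ on $(0,\pi)\times\S^2$ satisfies $g\ge h^4\hat g$ and $R_g\ge6h^{-2}$, then $g=\hat g$ and $h\equiv1$.
\end{theorem}

\begin{proof}
Suppose that $g\ne\hat g$. Choose $W$ as before and define \eqref{eq:pert} with $\kappa=1$ and $T=\pi$. Since $\zeta(\pi)<0$, the derivative $(\zeta/\varphi^3)'$ is also negative near $\pi$, so the proof of Lemma~\ref{lem:pert} is valid on $(0,\pi)$. As in Theorem~\ref{thm:weighted}, we can fix $\epsilon$ with $Q_g(\mu_\epsilon,\omega_\epsilon)>0$ everywhere.

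Write $\eta=\epsilon\zeta/\varphi^3$. Choose $a'\in(0,a)$ and $b'\in(b,\pi)$ such that $\eta>0$ on $(0,a']$, $\eta<0$ on $[b',\pi)$, and $\eta'<0$ on both intervals. Let $\chi:(0,\pi)\to[0,1]$ be smooth, equal to $0$ on $[a',b']$ and to $1$ near both ends. Define $G$ by $G'=-\frac34\chi\eta$ and $G(a)=0$. Then $G=0$ on $[a',b']$, and $G$ increases to $+\infty$ toward both ends, because $\eta$ is integrable at neither. So $I=\{G<1\}$ is an interval with compact closure in $(0,\pi)$. On $I$ put
\[
 \tilde\eta=\frac{\eta}{1-G},\qquad \tilde\mu=\hat H+\tilde\eta .
\]
On $[a',b']$ we have $\tilde\mu=\mu_\epsilon$. On the rest of $I$ we have $\omega_\epsilon=\sigma$, $(\varphi^3\eta)'=\epsilon$ and $\tilde\eta'=\eta'/(1-G)-\frac34\chi\tilde\eta^2<0$. There \eqref{eq:model} gives
\[
 Q_{\hat g}(\tilde\mu,\omega_\epsilon)=\frac{2\epsilon}{\varphi^3(1-G)}+\frac32(1-\chi)\tilde\eta^2>0 .
\]
Hence $Q_g(\tilde\mu,\omega_\epsilon)>0$ on $I\times\S^2$. Finally, $\tilde\mu$ tends to $+\infty$ at the left end of $I$ and to $-\infty$ at the right end, while the $g$-mean curvature of $S_t$ is bounded for $t\in\bar I$. So \eqref{eq:barrier} holds on $[t_1,t_2]\times\S^2$ for a large enough interval $[t_1,t_2]\subset I$. This contradicts Proposition~\ref{prop:obstruction}. Thus $g=\hat g$, and $h\equiv1$ as before.
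\end{proof}

\end{document}
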